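# Optimal decomposition bounds for the mixing time of a Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillai and Smith bounded the total variation mixing time of a Markov chain in terms of its traces on the blocks of a partition and its projection onto the blocks. We prove a stronger bound. For every strictly lazy reversible projection, it is best possible up to a universal constant once the trace mixing times are large. We also prove an additive decomposition bound. With it we show that the kinetically constrained Ising process on an $m$-vertex torus of dimension $d\ge3$, at density $c/m$, mixes in $\Theta(m^3)$ steps. This removes the logarithmic gap in the application that motivated Pillai and Smith's theory.

## 1. Introduction

Let $K$ be an irreducible Markov kernel on a finite set $\Omega$, with stationary law $\pi$. Put $Q(x,y)=\pi(x)K(x,y)$ and
$$t_{\rm mix}(K)=\min\{t\ge1:\max_x\|K^t(x,\cdot)-\pi\|_{\rm TV}\le 1/4\}.$$
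Fix a partition $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_n$ with $n\ge2$. Put $\mu_i=\pi(\Omega_i)$ and $\pi_i=\pi(\cdot\mid\Omega_i)$.

- The **trace** $K_i$ is the chain observed only while it is in $\Omega_i$. Write $\varphi_i=t_{\rm mix}(K_i)$ and $\varphi_{\max}=\max_i\varphi_i$.
- The **projection** is the kernel $P(i,j)=q_{ij}/\mu_i$ on $[n]$, where $q_{ij}=Q(\Omega_i,\Omega_j)$.

Call $K$ **positive** if it is reversible with nonnegative spectrum. This includes all reversible chains that are lazy, meaning $K(x,x)\ge1/2$. For reversible $K$, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $I-K$, and put $t_{\rm rel}=1/\lambda_1$. The symbols $\lesssim$ and $\gtrsim$ hide universal constants only.

### 1.1 Previous results

Most decomposition theorems bound the spectral gap or the log-Sobolev constant; see [MR, JSTV], the unified treatment [Q], and the recent [AFST]. Passing to the mixing time then costs a factor $\log(1/\pi_{\min})$ or $\log\log(1/\pi_{\min})$. These theorems use restrictions rather than traces, and are in general not comparable with trace bounds.

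To my knowledge, the best general bounds in terms of the $\varphi_i$ are still those of Pillai and Smith [PS], for lazy reversible chains. Their occupation-time criteria (Lemmas 2.1 and 2.2) give
$$t_{\rm mix}=O(\bar\varphi_{\rm hit}\,\varphi_{\max}\,n\log n),\tag{1}$$
where $\bar\varphi_{\rm hit}$ is the largest expected time for $K$ to hit a large union of blocks.

Their well-covering theorem (Section 3.3) bounds $t_{\rm mix}$ using only $P$ and the $\varphi_i$. Suppose that $P(i,j)=1/(2\Delta)$ on the edges of a tree with diameter $D$ and degrees less than $\Delta$. The theorem then gives
$$t_{\rm mix}/\log t_{\rm mix}=O(n\log n\;\Delta^2D^2\varphi_{\max}).\tag{2}$$

### 1.2 New results

Given $w\in[0,\infty)^n$, call $f\in\mathbb R^n$ **$w$-admissible** if
$$\sum_{i,j\in S}q_{ij}|f_i-f_j|\le\sum_{i\in S}w_i\qquad\text{for every }S\subseteq[n].$$
Define
$$\Gamma(P,w)=\max\{\mu|f-\mu f|: f\text{ is $w$-admissible}\}.$$
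This quantity is finite, nondecreasing in $w$, and homogeneous of degree one in $w$.

Let $\gamma_i=\max_{x\in\Omega_i}K(x,\Omega_i^c)$ be the escape parameter of [JSTV]. Let $h_i$ be the largest expected time for $K_i$ to hit a given state $y$ with $K(y,\Omega_i^c)>0$. Put
$$b_i=\min\{\gamma_i\varphi_i,\ (1-P(i,i))h_i\}\le\varphi_i .$$

**Theorem 1.** If $K$ is positive, then
$$t_{\rm mix}(K)\le 84\Big(\sum_i\varphi_i+\Gamma(P,1+b)\Big),\tag{3}$$
$$t_{\rm mix}(K)\le168\Big(\sum_i\varphi_i+t_{\rm mix}(P)\big(1+\sum_i b_i\big)\Big).\tag{4}$$
For every irreducible $K$, reversible or not, the same bounds hold for the mixing time of the Cesàro averages $T^{-1}\sum_{t<T}K^t$.

Bound (3) improves the well-covering theorem for every $P$ (Section 7). It is also optimal, separately for each projection.

**Theorem 2.** Let $P$ be any irreducible reversible kernel on $[n]$ with all $P(i,i)>1/2$. Fix $w\in(0,\infty)^n$ and numbers $\alpha_i$ with $1-P(i,i)<\alpha_i<1/2$. For every sufficiently large $t$ there is a lazy reversible chain $K$ with projection exactly $P$, with $\gamma_i\le\alpha_i$ and $\varphi_i\le tw_i$ for all $i$, and with
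$$t_{\rm mix}(K)\gtrsim\sum_i tw_i+\Gamma\big(P,(1+\alpha_itw_i)_i\big).$$

The implied constant is universal, but the threshold for $t$ depends on $P,w,\alpha$. I do not claim optimality for small trace mixing times or for nonreversible $P$.

**Corollary 3.** Let $K$ be positive.

(a) Let $\Phi=\min_{0<\mu(S)\le1/2}q(S,S^c)/\mu(S)$ be the conductance of $P$. Then
$$t_{\rm mix}(K)\lesssim\Phi^{-1}\sum_i\varphi_i .$$

(b) Let $P$ move with probability $1/(2\Delta)$ along each edge of a connected graph $G$ with diameter $D$ and degrees less than $\Delta$. Let $s(G)\le D$ be the maximum of $\mu|f-\mu f|$ over 1-Lipschitz $f$. Then
$$t_{\rm mix}(K)\lesssim n\Delta\, s(G)\,\varphi_{\max}\le n\Delta D\,\varphi_{\max}.$$
For every large $\varphi$, some lazy reversible chain with this projection has $\varphi_{\max}\le\varphi$ and $t_{\rm mix}\gtrsim n\,s(G)\varphi$.

Part (b) improves (2) by a factor $\Delta D\log n\log t_{\rm mix}$, and it gives the exact worst-case order for bounded-degree graphs. That order is $n^2\varphi$ for the path, where (2) gives $n^3\varphi$ times logarithms. It is $n^{1+1/d}\varphi$ for $d$-dimensional tori and $n\varphi$ for expanders.

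With spectral information about $K$, there is a purely additive bound.

**Theorem 4.** If $K$ is positive, then
$$\varphi_{\max}+t_{\rm rel}\ \lesssim\ t_{\rm mix}(K)\ \lesssim\ \sum_{i=1}^n\varphi_i+\min\Big\{\sum_{k=1}^{n-1}\frac1{\lambda_k},\ \ t_{\rm rel}\log\frac{2}{\mu_{\min}}\Big\}.$$

For a bounded number of blocks, the mixing time therefore has exactly the order $\varphi_{\max}+t_{\rm rel}$. The theorem also turns any spectral gap decomposition theorem into a mixing bound with no dependence on $\pi_{\min}$.

Our application is the **kinetically constrained Ising process** (KCIP, or FA-1f). Its states are the nonempty sets of occupied sites of $\mathbb Z_L^d$; put $m=L^d$. At each step a uniform site is chosen. If it has an occupied neighbour, it is resampled to be occupied with probability $p$.

For $d\ge3$ and $p=c/m$, Pillai and Smith [PS2] proved $C_1m^3\le t_{\rm mix}\le C_2m^3\log m$, and suspected that the logarithm was unnecessary. Hartarsky, Martinelli and Toninelli [HMT] later obtained an $\ell^2$ mixing bound that is $O(m^3\log^2m)$ on this time scale.

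**Theorem 5.** For fixed $d\ge3$ and $c>0$, the KCIP on $\mathbb Z_L^d$ with $p=c/m$ has $t_{\rm mix}=\Theta(m^3)$.

## 2. Potentials

Write $\|\cdot\|$ for the $\ell^1$ norm of a signed measure, $\tau_A=\min\{t\ge0:X_t\in A\}$, and $\pi(f;A)=\pi(f1_A)$. For any probability measure $\nu$ and constant $a$,
$$\nu|f-\nu f|\le2\,\nu|f-a|.\tag{5}$$

Let $\mathcal D(K)$ be the least constant such that
$$\|u-u(\Omega)\pi\|\le\mathcal D(K)\,\|u-uK\|$$
for all signed measures $u$. This is a classical parameter [ALW, Se]. The next lemma is known in substance, and the proof of (c) follows Basu, Hermon and Peres [BHP].

**Lemma 6.** Write $\mathcal D=\mathcal D(K)$.

(a) $\mathcal D\le2t_{\rm mix}(K)$.

(b) $\pi(A)\,\mathbb E_x\tau_A\le\mathcal D$, and $\|T^{-1}\sum_{t<T}K^t(x,\cdot)-\pi\|_{\rm TV}\le\mathcal D/T$.

(c) If $K$ is positive and $|\Omega|\ge2$, then $1\le t_{\rm rel}\le\mathcal D$ and $t_{\rm mix}(K)\le21\mathcal D$.

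*Proof.* (a) Let $v=u-u(\Omega)\pi$ and $t=t_{\rm mix}$. Then $\|vK^t\|\le\|v\|/2$ and $\|v-vK^t\|\le t\|u-uK\|$.

(b) Let $u$ be the expected occupation measure strictly before $\tau_A$. Then $\|u-uK\|\le2$. Since $u(A)=0$, we have $\|u-u(\Omega)\pi\|\ge2\pi(A)\mathbb E_x\tau_A$. For the second claim, take $u$ to be the Cesàro average, for which $\|u-uK\|\le2/T$.

(c) Testing with a left eigenvector gives $t_{\rm rel}\le\mathcal D$. Positivity gives $t_{\rm rel}\ge1$.

Starr's maximal inequality (see [BHP]) states that $\|\sup_k|K^{2k}f|\|_2\le2\|f\|_2$ in $L^2(\pi)$ for reversible $K$. Fix $A$, and put $s=\lceil3\mathcal D\rceil$ and $f=K^s(1_A-\pi(A))$. Then $\|f\|_2^2\le e^{-6}/4$. Applying Starr's inequality to $f$ and $Kf$ shows that $B=\{\sup_t|K^tf|\le1/8\}$ has $\pi(B^c)\le128e^{-6}<1/2$.

By (b), $\mathbb P_x(\tau_B>16\mathcal D)\le1/8$. The strong Markov property gives $|K^t(x,A)-\pi(A)|\le1/4$ at $t=\lceil16\mathcal D\rceil+s\le21\mathcal D$. ∎

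Call $g:\Omega\to\mathbb R$ a **potential** if the measure $u=g\pi$ has source $\sigma=u-uK$ with $\|\sigma\|\le1$. Put $\bar g_i=\pi_i(g)$ and $\mathcal D_i=\mathcal D(K_i)$. By definition,
$$\mathcal D(K)=\max_g\pi|g-\pi g|,$$
where the maximum is over potentials. The same functions describe all the traces at once.

**Lemma 7.** We have $\mathcal D_i=\max_g\pi(|g-\bar g_i|;\Omega_i)$, where the maximum is over potentials of $K$. In particular $\mathcal D_i\le2\mathcal D(K)$. If $K$ is positive, so is $K_i$.

*Proof.* Let $H_i(x,y)=\mathbb P_x(X_{\tau_{\Omega_i}}=y)$. For a function $f$ on $\Omega_i$,
$$(I-K)H_if=1_{\Omega_i}(I-K_i)f.\tag{6}$$
Integrating against $u$ shows that $u_i=u|_{\Omega_i}$ satisfies $u_i-u_iK_i=\sigma H_i$. Hence $\|u_i-u_iK_i\|\le1$. Also
$$\|u_i-u(\Omega_i)\pi_i\|=\pi(|g-\bar g_i|;\Omega_i).$$

Conversely, let $v$ be a signed measure on $\Omega_i$ with $\|v-vK_i\|\le1$. Solve $u-uK=v-vK_i$, which is possible because the right side has total mass zero. Then $u_i-v$ is $K_i$-invariant, so it is a multiple of $\pi_i$. This proves the formula, and (5) gives $\mathcal D_i\le2\mathcal D(K)$.

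Finally, with $B=\Omega_i$ and $C=B^c$, we have $K_i=K_{BB}+K_{BC}(I-K_{CC})^{-1}K_{CB}$. If $K$ is positive, both terms are positive semidefinite in $L^2(\pi)$. ∎

## 3. The upper bound

*Proof of Theorem 1.* Let $g$ be a potential. By Lemma 7,
$$\pi|g-\pi g|\le\sum_i\mathcal D_i+\mu|\bar g-\mu\bar g|.\tag{7}$$
To bound the last term, define
$$\mathrm{Out}_i=\sum_{x\in\Omega_i,\ y\notin\Omega_i}Q(x,y)|g(x)-\bar g_i|,\qquad \mathrm{In}_i=\sum_{x\notin\Omega_i,\ y\in\Omega_i}Q(x,y)|g(x)-\bar g_i|.$$

*Step 1: $\mathrm{Out}_i\le2b_i$.* Lemmas 6(a) and 7 give $\mathrm{Out}_i\le\gamma_i\mathcal D_i\le2\gamma_i\varphi_i$.

For $y\in\Omega_i$, let $\psi(x)$ be the expected time for $K_i$ to hit $y$ from $x$. Then $(I-K_i)\psi=1-1_y/\pi_i(y)$. Since $u_i-u_iK_i$ has mass zero and norm at most one,
$$\mu_i|g(y)-\bar g_i|=|(u_i-u_iK_i)\psi|\le\tfrac12\max\psi .$$
Hence also $\mathrm{Out}_i\le\frac12(1-P(i,i))h_i$.

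*Step 2: $\mathrm{In}_i\le\mathrm{Out}_i+1$.* The measure $v=(g-\bar g_i)\pi$ satisfies $v=vK+\sigma$, so $|v|\le|v|K+|\sigma|$ pointwise. Sum this over $\Omega_i^c$ and cancel the transitions that stay in $\Omega_i^c$. This leaves
$$\sum_{x\notin\Omega_i}|v(x)|K(x,\Omega_i)\le\sum_{x\in\Omega_i}|v(x)|K(x,\Omega_i^c)+1,$$
which is the claim.

*Step 3: $\bar g$ is $(1+4b)$-admissible.* For $i\ne j$,
$$q_{ij}|\bar g_i-\bar g_j|\le\sum_{x\in\Omega_i,\ y\in\Omega_j}Q(x,y)\big(|g(x)-\bar g_i|+|g(x)-\bar g_j|\big).$$
Summing over distinct $i,j\in S$ gives at most $\sum_{i\in S}(\mathrm{Out}_i+\mathrm{In}_i)\le\sum_{i\in S}(1+4b_i)$.

By (7), $\mathcal D(K)\le2\sum_i\varphi_i+4\Gamma(P,1+b)$. Lemma 6(c) now gives (3).

For (4), put $\bar u_i=u(\Omega_i)$ and write $u=\sum_i\bar u_i\pi_i+r$. Here $r=(g-\bar g_i)\pi$ on $\Omega_i$. Apply $I-K$ and push forward to $[n]$. The first term becomes $\bar u(I-P)$. For $x\in\Omega_i$, the pushforward of $\delta_x(I-K)$ has norm $2K(x,\Omega_i^c)$. Therefore
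$$\|\bar u-\bar uP\|\le1+2\sum_i\mathrm{Out}_i,\qquad\text{so}\qquad \mu|\bar g-\mu\bar g|\le\mathcal D(P)\Big(1+4\sum_ib_i\Big).$$
Now (7) and Lemma 6 give (4).

Reversibility entered only through Lemma 6(c). Using Lemma 6(b) instead gives the Cesàro statements. ∎

*Proof of Corollary 3.* Note that $1+b_i\le2\varphi_i$.

(a) Let $f$ be $w$-admissible, with $\mu$-median $a$. Integrating over level sets and using (5),
$$\sum_iw_i\ge\sum_{i,j}q_{ij}|f_i-f_j|=2\int_{\mathbb R} q(f>s,f\le s)\,ds\ge2\Phi\,\mu|f-a|\ge\Phi\,\mu|f-\mu f|.$$
So $\Gamma(P,w)\le\Phi^{-1}\sum_iw_i$. Apply (3) and $\Phi\le1$.

(b) Here $q_{ij}=1/(2\Delta n)$ on edges. Taking $S$ to be an edge shows that every $1$-admissible function is $2\Delta n$-Lipschitz. Conversely, every $2n$-Lipschitz function is $1$-admissible. Thus
$$2n\,s(G)\le\Gamma(P,1)\le2\Delta n\,s(G).$$
The indicator of $\lfloor n/2\rfloor$ vertices shows that $s(G)\ge4/9$. The upper bound now follows from (3). The lower bound follows from Theorem 2 with $w\equiv1$ and $\alpha_i\ge1/4$. ∎

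For example, the pince-nez graph of [PS] has $n=2$, $\varphi_i=O(m^2)$, $b_i=O(m)$ and $\Phi^{-1}=O(m)$. So (3) gives the correct order $m^2$ directly.

## 4. Optimality

For reversible $K$, write $\mathcal E(f)=\frac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2$. The next lemma uses the level-set argument of Lovász and Kannan [LK].

**Lemma 8.** Let $K$ be reversible and let $g$ be a potential. Then $Q(x,y)|g(x)-g(y)|\le1/2$ for all $x,y$. Also $\mathcal E(F\circ g)\le\frac12\int_{\mathbb R} (F')^2$ for every Lipschitz $F:\mathbb R\to\mathbb R$.

*Proof.* By reversibility, for every $S\subseteq\Omega$,
$$\sum_{x\in S,\ y\notin S}Q(x,y)(g(x)-g(y))=\sigma(S)\le\tfrac12.\tag{8}$$
For $S=\{g>s\}$ all terms are nonnegative, which gives the first claim. By Cauchy–Schwarz,
$$\mathcal E(F\circ g)\le\sum_{g(x)>g(y)}Q(x,y)(g(x)-g(y))\int_{g(y)}^{g(x)}(F')^2 .$$
Exchange the sum and the integral, and apply (8) to $S=\{g>s\}$. ∎

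**Lemma 9.** Let $P$ be reversible and let $f$ be $w$-admissible. There are numbers $s_{ij}=s_{ji}$ between $f_i$ and $f_j$ such that $\sum_{j\ne i}q_{ij}|s_{ij}-f_i|\le w_i/2$ for all $i$.

*Proof.* Give each unordered edge $ij$ the demand $q_{ij}|f_i-f_j|$, and each vertex $i$ the supply $w_i/2$. By admissibility, the demand of any set of edges is at most the total supply of their endpoints. By max-flow min-cut, each demand splits as $a_{ij}+a_{ji}$ with $a_{ij}\ge0$ and $\sum_ja_{ij}\le w_i/2$. Choose $s_{ij}$ between $f_i$ and $f_j$ with $q_{ij}|s_{ij}-f_i|=a_{ij}$. ∎

*Proof of Theorem 2.* We spread the blocks over layers indexed by real heights. Motion within a layer will be fast, and motion between layers slow.

Put $W=\sum_iw_i$ and $\Gamma=\Gamma(P,(\alpha_iw_i)_i)$. Let $f$ attain $\Gamma$, and take $s_{ij}$ from Lemma 9.

*Step 1: heights.* Put $r_i=\mu_i-\alpha_i^{-1}\sum_{j\ne i}q_{ij}$, which is positive by hypothesis. For $0<\eta<\min_ir_i$, define measures on $\mathbb R$, each of mass $\mu_i$:
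$$\nu_i^0=r_i\delta_{f_i}+\alpha_i^{-1}\sum_{j\ne i}q_{ij}\delta_{s_{ij}},\qquad \nu_i=\nu_i^0-\eta\,\delta_{f_i}+\eta\,\delta_{f_i+w_i/\eta}.$$
Then $\int|z-f_i|\,d\nu_i^0\le w_i/2$ and $\int|z-f_i|\,d\nu_i\le3w_i/2$.

The mean $a$ of $\nu=\sum_i\nu_i$ does not depend on $\eta$. As $\eta\to0$,
$$\int|z-a|\,d\nu\ \longrightarrow\ W+\sum_i\int|z-a|\,d\nu_i^0\ \ge\ \frac W2+\mu|f-a|\ \ge\ \frac{W+\Gamma}2,$$
by (5). Fix $\eta$ so that $\int|z-a|\,d\nu>(W+\Gamma)/3$.

Let $Z$ be the support of $\nu$, a finite set with at least two points. Put $\Omega=[n]\times Z$ and $\Omega_i=\{i\}\times Z$, and define
$$\pi(i,z)=(1-\varepsilon)\nu_i(z)+\varepsilon\mu_i/|Z|.$$
Regard the height $z$ as a function on $\Omega$. Fix $\varepsilon>0$ so small that
$$\pi(|z-f_i|;\Omega_i)<2w_i\ \text{ for all }i,\qquad \pi|z-\pi z|>(W+\Gamma)/3.\tag{9}$$

*Step 2: the chain.* Let $R=t/42$. For $i\ne j$ set
$$Q\big((i,z),(j,z)\big)=q_{ij}\big((1-\varepsilon)1_{z=s_{ij}}+\varepsilon/|Z|\big).$$
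For consecutive $z,z'\in Z$ set
$$Q\big((1,z),(1,z')\big)=\frac1{R|z-z'|}.$$
All other off-diagonal entries are zero. Put $K(x,y)=Q(x,y)/\pi(x)$ for $x\neq y$, with the remaining probability on the diagonal.

The edges of the first kind sum over $z$ to $q_{ij}$, so the projection is exactly $P$. Their total weight at $(i,z)$ is at most $\alpha_i\pi(i,z)$, so $\gamma_i\le\alpha_i<1/2$. For large $R$, $K$ is therefore a lazy, reversible, irreducible kernel.

Each layer $[n]\times\{z\}$ is connected by edges whose weights do not depend on $R$. By Lemma 8, there is $C_0$, independent of $R$, such that every potential satisfies
$$|g(i,z)-g(1,z)|\le C_0,\qquad |g(1,z)-g(1,z')|\le R|z-z'|/2\tag{10}$$
for all $i$ and all $z,z'\in Z$.

*Step 3: the traces.* Apply Lemma 7, and then (5) with the constant $g(1,f_i)$. By (9) and (10), for large $R$,
$$\mathcal D_i\le R\,\pi(|z-f_i|;\Omega_i)+2C_0\le2Rw_i .$$
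Lemma 6(c) gives $\varphi_i\le42Rw_i=tw_i$.

*Step 4: the whole chain.* Take a potential with source $\frac12(\delta_{(1,\max Z)}-\delta_{(1,\min Z)})$. Each edge between layers is a cut edge. So (8) gives $g(1,z)=Rz/2+\text{const}$. By (9) and (10), for large $R$,
$$2t_{\rm mix}(K)\ge\mathcal D(K)\ge\tfrac R2\,\pi|z-\pi z|-2C_0\ge\tfrac R6(W+\Gamma).$$
Finally, $\Gamma(P,(1+\alpha_itw_i)_i)\le2t\Gamma$ for large $t$. ∎

## 5. The additive bound

*Proof of Theorem 4.* The lower bound follows from Lemmas 6 and 7. For the upper bounds, let $g$ be a potential.

*The eigenvalue bound.* We show that
$$\mathcal D(K)\le2\sum_i\mathcal D_i+\sum_{k=1}^{n-1}\frac1{\lambda_k}.\tag{11}$$
Let $z_0<\dots<z_r$ be the distinct values among the $\bar g_i$, so $r\le n-1$. For $1\le k\le r$ put
$$I_k=[z_{k-1},z_k],\qquad F_k(s)=\frac{|I_k\cap(-\infty,s]|}{\sqrt{|I_k|}},\qquad f_k=F_k\circ g.$$
The derivatives $F_k'$ are orthonormal in $L^2(\mathbb R)$. So Lemma 8 gives $\mathcal E(\sum_kc_kf_k)\le\frac12\sum_kc_k^2$.

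Let $\psi_j$ be orthonormal eigenfunctions for the $\lambda_j$. The last inequality says that the matrix $M_{jk}=\sqrt{\lambda_j}\langle f_k,\psi_j\rangle_\pi$ has squared operator norm at most $1/2$. It has $r$ columns, so the numbers $p_j=\sum_kM_{jk}^2$ satisfy $p_j\le1/2$ and $\sum_jp_j\le r/2$. Hence
$$\sum_k\operatorname{Var}_\pi f_k=\sum_{j\ge1}\frac{p_j}{\lambda_j}\le\frac12\sum_{j=1}^{n-1}\frac1{\lambda_j}.\tag{12}$$

Let $\delta(s)$ be the distance from $s$ to $\{z_0,\dots,z_r\}$. We claim that
$$|s-s'|\le\sum_k(F_k(s)-F_k(s'))^2+\delta(s)+\delta(s').\tag{13}$$
Let $o_k$ be the length of the overlap of $I_k$ with the interval between $s$ and $s'$. Then $|s-s'|$ minus the sum in (13) equals the length lying outside $[z_0,z_r]$, plus the terms
$$o_k\big(1-o_k/|I_k|\big)\le\min(o_k,|I_k|-o_k).$$
The points $z_k$ cut $\mathbb R$ into gaps, and only gaps containing $s$ or $s'$ contribute. If these gaps differ, they contribute at most $\delta(s)$ and $\delta(s')$. Suppose both points lie in one gap. If they have the same nearest endpoint, then $|s-s'|\le\delta(s)+\delta(s')$. Otherwise $|I_k|-o_k=\delta(s)+\delta(s')$. This proves (13).

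Apply (13) to $g(X)$ and $g(X')$, where $X,X'$ are independent with law $\pi$:
$$\pi|g-\pi g|\le\mathbb E|g(X)-g(X')|\le2\sum_k\operatorname{Var}_\pi f_k+2\pi(\delta\circ g).$$
On $\Omega_i$ we have $\delta\circ g\le|g-\bar g_i|$. So Lemma 7 and (12) give (11).

*The logarithmic bound.* Shift $g$ to have median $0$, and put $V(s)=\pi(g\ge s)$. For $0\le a<b$, the truncation of $g$ to $[a,b]$ has variance at least $(b-a)^2V(b)/2$. By Lemma 8 its energy is at most $(b-a)/2$. So $(b-a)V(b)\le t_{\rm rel}$.

For each $j\ge1$, the interval $\{s>0:2^{-j-1}<V(s)\le2^{-j}\}$ therefore contributes at most $2t_{\rm rel}$ to $\int_0^\infty V$.

Let $M_i$ be a $\pi_i$-median of $g$, and let $M=\max(0,M_1,\dots,M_n)$. For $0<s\le M$ we have $\mu_{\min}/2\le V(s)\le1/2$. Thus
$$\int_0^MV\le2t_{\rm rel}\log_2(2/\mu_{\min}).$$
Medians minimise absolute deviation, so
$$\int_M^\infty V\le\sum_i\pi(|g-M_i|;\Omega_i)\le\sum_i\mathcal D_i.$$
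The same estimates hold for $-g$. Conclude with (5) and Lemma 6. ∎

For singleton blocks, (11) reduces to the reversible case of Seneta's inequality [Se].

## 6. The kinetically constrained Ising process

*Proof of Theorem 5.* The lower bound is in [PS2]. In this section $C$ depends only on $c$ and $d$, and $m$ is large.

The kernel is an average of orthogonal projections, so it is positive. With $\rho=p/(1-p)$, its stationary law is $\pi(A)\propto\rho^{|A|}$ on nonempty sets, and
$$\mathcal E(f)=\frac pm\sum_A\pi(A)\sum_{x\notin A,\ x\sim A}\big(f(A\cup x)-f(A)\big)^2.$$
Extend the formula for $\pi(A)$ to $A=\emptyset$, only for use in the auxiliary form
$$\mathcal G(f)=\sum_{A\subseteq\mathbb Z_L^d}\pi(A)\sum_{\text{edges }xy}\big(f(A\cup x)-f(A\cup y)\big)^2 .$$

A term with exactly one of $x,y$ in $A$ corresponds to a legal move. If neither is in $A$, pass through $A\cup\{x,y\}$ by two legal moves, and use $\pi(A)=\pi(A\cup x)/\rho$. Each legal move is used $O(d)$ times. Hence
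$$\mathcal G(f)\le C\frac{m}{p\rho}\,\mathcal E(f)\le Cm^3\mathcal E(f).\tag{14}$$

*Step 1: fixed particle number.* Let $\bar f_k$ be the mean of $f$ on $\{|A|=k\}$. The exclusion process with unit edge rates has the same spectral gap as the random walk [CLR], here of order $L^{-2}$. Its moves are the terms of $\mathcal G$ with $x,y\notin A$. So
$$\sum_k\pi\big((f-\bar f_k)^2;|A|=k\big)\le CL^2\rho\,\mathcal G(f)\le CL^2m^2\mathcal E(f).\tag{15}$$

*Step 2: many particles.* We claim that for all $k\ge1$,
$$\pi\big((f-\bar f_1)^2;|A|\ge k\big)\le Cm^3k^{-2}\,\mathcal E(f).\tag{16}$$
We use the electrical argument of [HMT], localised to boxes whose size depends on $k$. Assume $\bar f_1=0$.

For $2\le k\le m$, cut each coordinate into $\lfloor(k/2)^{1/d}\rfloor$ intervals whose lengths differ by at most one. This gives at most $k/2$ boxes, each of volume at most $Cm/k$.

For $d\ge3$, effective resistances within a lattice cube are bounded by a constant [LP, Proposition 2.15]. The same holds for our boxes, since every point of a box is within distance $d$ of an inscribed cube. So any function $F$ on a box satisfies
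$$(F(x)-F(x'))^2\le C\sum_{\text{edges }yz\text{ of the box}}(F(y)-F(z))^2 .$$
Apply this to $F(y)=f(A\cup y)$ on a box that meets $A$, taking $x'\in A$. Sum over $x$, over such boxes, and over $A$ with weight $\rho\pi(A)$. Writing $S(B)$ for the particles of $B$ that are not alone in their box, we obtain
$$\sum_B\pi(B)\sum_{x\in S(B)}\big(f(B)-f(B\setminus x)\big)^2\le C\rho\,\frac mk\,\mathcal G(f)\le\frac Ck\,\mathcal G(f).$$

If $|B|\ge k$, then $|S(B)|\ge k/2$. Sum the inequality
$$f(B)^2\le2\big(f(B)-f(B\setminus x)\big)^2+2f(B\setminus x)^2$$
over $x\in S(B)$, and then over $B$ with weight $\pi(B)$. Each set $B\setminus x$ arises at most $m$ times, and $\rho m\le C$. This gives
$$a_k\le Ck^{-2}\mathcal G(f)+Ck^{-1}a_{k-1},$$
both for $a_k=\pi(f^2;|B|=k)$ and for $a_k=\pi(f^2;|B|\ge k)$.

The sequence $y_k=k^2a_k$ then satisfies $y_k\le C\mathcal G(f)+(4C/k)y_{k-1}$. Since $4C/k\le1/2$ for all but boundedly many $k$, it follows that $k^2a_k\le C'(\mathcal G(f)+a_1)$.

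For the first choice of $a_k$, (15) gives $a_1\le CL^2\rho\,\mathcal G(f)\le C\mathcal G(f)$. Summing over $k$ yields $\pi(f^2)\le C\mathcal G(f)$. This bounds $a_1$ for the second choice, and (16) follows from (14).

*Step 3: eigenvalues.* On the codimension-$k$ subspace $\bar f_1=\dots=\bar f_k=0$, (15) and (16) give $\pi(f^2)\le C(L^2m^2+m^3k^{-2})\mathcal E(f)$. By the Courant–Fischer theorem,
$$1/\lambda_k\le C(L^2m^2+m^3k^{-2})\qquad(1\le k\le m).\tag{17}$$

*Step 4: traces.* Let $k_0=\lceil\log m\rceil$. Take as blocks the sets $\{|A|=k\}$ for $1\le k<k_0$, and the sets $\{k\le|A|<2k\}$ for $k=k_0,2k_0,4k_0,\dots$ up to $m$. There are $n\le C\log m$ blocks.

By (6), $\mathcal E(H_if)$ is $\mu_i$ times the Dirichlet form of $f$ for $K_i$. Applying (15) and (16) to $H_if$ therefore bounds the relaxation time of $K_i$. The bound is $CL^2m^2$ for a block of the first kind and $Cm^3k^{-2}$ for a block of the second kind.

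In either block, $\log(1/\pi_i(A))\le Ck\log m$. The traces are positive, so the standard bound $t_{\rm mix}\le\lceil t_{\rm rel}\log(4/\pi_{\min})\rceil$ applies to them. Hence
$$\sum_i\varphi_i\le C\sum_{k<k_0}L^2m^2k\log m+C\sum_{j\ge0}\frac{m^3\log m}{2^jk_0}\le C(L^2m^2\log^3m+m^3).$$
By (17), $\sum_{k=1}^{n-1}1/\lambda_k\le C(L^2m^2\log m+m^3)$. Since $L^2\le m^{2/3}$, Theorem 4 gives $t_{\rm mix}\le Cm^3$. ∎

## 7. Direct comparison with Pillai and Smith

### 7.1 The well-covering theorem

We recall the definition from [PS], with their normalised counts multiplied by $T$. Nonnegative arrays $(U_i)$ and $(N_{ij})$, each of total $T$, are *$B$-plausible* if the row and column sums of $N$ are within $1$ of $U$, and
$$|N_{ij}-U_iP(i,j)|\le B\sqrt{U_i},\qquad|N_{ij}-U_jP(j,i)|\le B\sqrt{U_j}.$$
In [PS] the second tolerance is printed as $B\sqrt{U_i}$. The form above is the one their concentration lemma provides, and we treat the printed form after the proof.

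The well-covering time $\tau_{\rm wc}(t,B)$ is the least $T$ for which every plausible pair has $U_i>t_i$ for all $i$. Their theorem gives $t_{\rm mix}=O(T)$ whenever $T>\tau_{\rm wc}(t,B)$, for certain $t_i\ge0$ and $B^2=8\varphi_{\max}\log(64n^2T)$.

**Proposition 10.** For reversible $P$ and any $t_i\ge0$,
$$\tau_{\rm wc}(t,B)\ge\tfrac18B^2\big(n+\Gamma(P,1)\big).$$

The right side of (3) is at most $168\varphi_{\max}(n+\Gamma(P,1))$. It is therefore at most $168\,T/\log(64n^2T)$ for every $T$ that the well-covering theorem can certify.

*Proof.* Let $f$ attain $\Gamma=\Gamma(P,1)$, shifted so that $\min f=f_o=0$. By (5), $\mu f\ge\Gamma/2$. Take $s_{ij}$ from Lemma 9, and reset $s_{oj}=s_{jo}=0$. Afterwards $\sum_{j\ne i}q_{ij}|s_{ij}-f_i|\le1$ for all $i$.

With $\phi=B^2/4$, put
$$U_o=0,\qquad U_i=\phi(1+\mu_if_i)\ \ (i\ne o),\qquad N_{ij}=\phi\, q_{ij}s_{ij}\ \ (i\ne j).$$
Set $N_{ii}=U_i-\sum_{j\ne i}N_{ij}$, which is nonnegative. Then $N$ is symmetric, its row sums are $U$, and row $o$ vanishes. For $i\ne o$,
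$$\sum_{j\ne i}|N_{ij}-U_iP(i,j)|\le2\phi\le B\sqrt{U_i},$$
and this sum also bounds the diagonal error. So the pair is plausible and has $U_o=0$.

Its total is $\phi(n-1+\mu f)\ge\phi(n+\Gamma)/2$. Scaling by any factor in $(0,1]$ preserves plausibility, which proves the claim. ∎

For the printed definition, omit the reset and put $U_o=\phi$, where $\phi\le\min(B^2/4,t_1,\dots,t_n)$. The same proof gives $\tau_{\rm wc}\ge\phi(n+\Gamma)/2$. So (3) also dominates that version, up to constants, when all thresholds have order $\varphi_{\max}$, as in (2).

### 7.2 The occupation criteria

Lemmas 2.1 and 2.2 of [PS] use occupation times of $K$ itself, which $P$ does not determine. They have the following common extension. Let $\kappa_i(T)$ be the number of visits to $\Omega_i$ before time $T$.

**Proposition 11.** For $0<a<1/2$ there are $c_a,C_a>0$ with the following property. Let $K$ be lazy and reversible. Suppose that every $J\subseteq[n]$ with $\mu(J)\ge a$ carries a probability vector $\theta$ such that
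$$\min_x\mathbb P_x\Big(\sum_{i\in J}\theta_i\,e^{c_a\kappa_i(T)/\varphi_i}\ge8\Big)\ge\frac12 .$$
Then $t_{\rm mix}\le C_aT$.

*Proof.* Put $\delta=(1/2-a)/2$ and $c_a=\delta/4$. Let $\pi(A)\ge a+\delta$. Then $J=\{i:\pi_i(A)\ge\delta\}$ has $\mu(J)\ge a$.

For $i\in J$, Lemma 6 applied to $K_i$ gives $\mathbb E_x\kappa_i(\tau_A)\le2\varphi_i/\delta$ for all $x$. By the Markov property, the $r$th moment of $\kappa_i(\tau_A)$ is at most $r!\,(2\varphi_i/\delta)^r$. So $\mathbb E_xe^{c_a\kappa_i(\tau_A)/\varphi_i}\le2$.

By Markov's inequality, the weighted sum reaches $8$ by time $\tau_A$ with probability at most $1/4$. Hence $\mathbb P_x(\tau_A<T)\ge1/4$ for all $x$, and $\mathbb E_x\tau_A\le4T$.

By Peres–Sousi [PeS] (see also Oliveira [O]), for each $\alpha<1/2$ we have $t_{\rm mix}\le C(\alpha)\max_{x,\ \pi(A)\ge\alpha}\mathbb E_x\tau_A$. Take $\alpha=a+\delta$. ∎

Up to the values of the constants, a point mass $\theta$ gives Lemma 2.1 of [PS], and $\theta_i\propto e^{-c_at/\varphi_i}$ gives their Lemma 2.2.

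With $\theta_i\propto\varphi_i$, Jensen's inequality shows that a *total* of $c_a^{-1}\log8\cdot\sum_{i\in J}\varphi_i$ visits to $\bigcup_{i\in J}\Omega_i$ suffices. Let $\bar\varphi_{\rm hit}$ be the largest expected hitting time of a union of blocks of measure at least $a$. Each visit takes expected time at most $1+\bar\varphi_{\rm hit}$. So (1) improves to
$$t_{\rm mix}=O\Big((1+\bar\varphi_{\rm hit})\sum_i\varphi_i\Big).$$
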